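\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Algebraic Periodic Billiards on Ellipsoids\\ and the Critical Number of Walls
\footnote{AMS Subject Classification 37J35, 70H06, 14H70, 11G10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic billiards on an $n$-dimensional ellipsoid with $k$ confocal walls
whose trajectories consist of arcs of algebraic curves. They are related to
hyperelliptic tangential covers and include all regular periodic billiards with
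algebraic parameters. We prove that, on every real family of such covers, the periodic
billiards are dense if $k\ge n-2$ and nowhere dense if $k\le n-3$. For one wall we give
a necessary and sufficient Cayley-type condition in every dimension, which answers a
question of Abenda and Fedorov. We also obtain periodic orbits with prescribed winding
numbers on 3-dimensional ellipsoids.
\end{abstract}

\section{Introduction}
A classical example of an integrable system with impacts is the motion of a point along
the geodesics of the ellipsoid
$$
Q=\left\{\frac{X_1^2}{a_1}+\cdots+\frac{X_{n+1}^2}{a_{n+1}}=1\right\}\subset\R^{n+1},
\qquad 0<a_1<\cdots<a_{n+1},
$$
with elastic reflections at {\it walls} cut out on $Q$ by confocal quadrics
$Q_d=\{\sum X_i^2/(a_i-d)=1\}$. The tangent lines of a trajectory touch $n-1$ fixed
confocal quadrics $Q_{c_1},\dots,Q_{c_{n-1}}$, its caustics. A Poncelet theorem holds:
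whether the trajectory closes depends only on the parameters $a,c,d$ \cite{CS}.

For the billiard inside an ellipsoid, closure is an algebraic condition of Cayley type.
On the ellipsoid it is a linear relation between hyperelliptic integrals \cite{DR,AG},
which is in general transcendental. Abenda and Fedorov \cite{AF} found a situation in
which it becomes algebraic. If the spectral curve $\Gamma$ is a hyperelliptic tangential
cover of an elliptic curve $E$, as happens for elliptic KdV solutions \cite{TV}, the
geodesics are closed algebraic curves. For $n=2$ and the cover of degree 3 they gave a
sufficient condition on a wall for the billiard to be periodic, using the second
elliptic factor of ${\rm Jac}(\Gamma)$. For $n\ge3$ this factor is replaced by a Prym
variety of dimension $n-1$, and they asked for a description of its points of finite
order in terms of $\Gamma$.

The case without walls was developed by Fedorov \cite{Fe} and by Abenda \cite{Ab}, who
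characterized the real tangential covers and proved that they are dense in the parameter
space. Abenda and Grinevich \cite{AG} applied isoperiodic deformations to periodic
billiards with several walls, without requiring the arcs to be algebraic. As far as we
know, it has not been determined for $n\ge3$ how many walls are needed for algebraic
periodic billiards to be abundant, nor whether any exists with a single wall.

\paragraph{Contents of the paper.}
Real tangential covers form one-parameter families. Adding $k$ walls of different types
to such a family gives a manifold $\mathcal F$ of billiards, of dimension $k+1$. Our
main result, Theorem \ref{main}, holds for all $n\ge2$ and all degrees of the cover:
\begin{quote}
{\it the periodic billiards are dense in $\mathcal F$ if $k\ge n-2$, and nowhere dense
in $\mathcal F$ if $k\le n-3$.}
\end{quote}
Thus in the one-wall problem of \cite{AF} the critical dimension is 3. It also follows
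that Abenda's density theorem extends from geodesics to billiards with at least $n-2$
walls.

Section 2 recalls the periodicity equations. In Section 3 we observe that the tangential
condition of \cite{AF} is necessary whenever $a,c,d$ are algebraic numbers, and we give
a Cayley-type criterion for every $n$. In Section 4 we compute the variation of the Prym
variety along a family of covers. Sections 5 and 6 prove the two halves of the main
theorem. The range $k\ge n-1$ is elementary, and the work lies in the cases $k=n-2$ and
$k\le n-3$. In Section 7 we produce algebraic periodic orbits with one wall and given
winding numbers for $n=3$.

\section{Billiards on a Quadric and their Frequencies}
Throughout, $n\ge2$ and the motion is {\it regular}: the numbers $a_i,c_j$ are distinct.
We list them as $b_1<\dots<b_{2n}$. Real geodesics exist exactly when
$c_j\in\{b_{2j},b_{2j+1}\}$ for all $j$ (see \cite{Ab}). We scale $Q$ so that
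$a_1=b_1=1$ and put
$$
z_0=0,\qquad z_i=1/b_{2n+1-i},\qquad
\Gamma=\Big\{w^2=R(z)=-\prod_{i=0}^{2n}(z-z_i)\Big\}.
$$
Then $0=z_0<\dots<z_{2n}=1$. For $j=1,\dots,n$ we call $G_j=[z_{2j-1},z_{2j}]$ the
{\it gaps} and $B_j=[z_{2j-2},z_{2j-1}]$ the {\it bands}, and we set
$B_{n+1}=[1,\infty)$. The cycles ${\mathfrak a}_j$ over the gaps and ${\mathfrak b}_j$
over the finite bands form a basis of $H_1(\Gamma,\Z)$. We write $\iota$ for the
hyperelliptic involution, $J={\rm Jac}(\Gamma)$, $\omega_l=z^l\,dz/w$, and
$\mathcal P_r$ for the polynomials of degree at most $r$.

Let $\mu_j\in G_j$ be the reciprocals of the ellipsoidal coordinates on $Q$, and let
$(\mu_j,w_j)\in\Gamma$. For a suitable time $s$, Jacobi's quadratures \cite{AF,Ab} become
\begin{equation}\label{quad}
\sum_{j=1}^n\frac{\mu_j^l\,d\mu_j}{w_j}=
\begin{cases}0,& l=0,\dots,n-2,\\ ds,& l=n-1,\end{cases}
\qquad\mbox{that is,}\qquad
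\frac{d\mu_j}{w_j}=\frac{ds}{\prod_{i\ne j}(\mu_j-\mu_i)} .
\end{equation}
So the motion is linear on $J$, in the direction of the line $L\subset\Lie J$
annihilated by $\omega_0,\dots,\omega_{n-2}$.

\paragraph{The walls.}
Fix a set $W\subset\{1,\dots,n\}$ of $k\ge1$ indices. For $j\in W$ choose
$\delta_j=1/d_j$ inside $G_j$ and let $I_j$ be one of the two segments into which it
divides $G_j$. For $j\notin W$ let $I_j=G_j$. The billiard moves in the region
$\mu_j\in I_j$ and reflects at the walls $\mu_j=\delta_j$, which lie on $Q_{d_j}$. Since
the coordinates are orthogonal, a reflection only changes the sign of $w_j$. By a
{\it billiard} we mean a choice of $a,c,d$ and of these sides.

The point $(\mu_j,w_j)$ runs repeatedly through the lift ${\mathfrak c}_j$ of $I_j$ to
both sheets. For $j\notin W$ this is ${\mathfrak a}_j$. For $j\in W$ it is a path from
$\iota P_j$ to $P_j$, where $P_j$ lies over $\delta_j$. With
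${\bf v}(z)=(1,z,\dots,z^{n-2})^T$, put
$$
{\bf I}_j=\int_{{\mathfrak c}_j}(\omega_0,\dots,\omega_{n-2})^T
=2(-1)^{n-j}\int_{I_j}\frac{{\bf v}(z)\,dz}{\sqrt{R(z)}}\in\R^{n-1}.
$$
The following criterion is known \cite{DR,AG}. We include the short proof.

\begin{lemma}\label{freq}
Any $n-1$ of the vectors ${\bf I}_j$ are linearly independent, and there is a unique
vector $\nu$ with $\nu_j>0$, $\sum\nu_j=1$ and $\sum\nu_j{\bf I}_j=0$. The billiard is
periodic if and only if $\nu$ is rational, that is, if and only if
\begin{equation}\label{per}
m_1{\bf I}_1+\dots+m_n{\bf I}_n=0
\end{equation}
for some positive integers $m_j$. In that case each $\mu_j$ makes $m_j$ oscillations in
a common period. The same holds without walls.
\end{lemma}

\noindent{\it Proof.}
Let $\rho_j$ be measures of constant sign on the $I_j$, not all zero, whose sum
annihilates $\mathcal P_{n-2}$. Then all of them are nonzero and their signs alternate.
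Otherwise some polynomial in $\mathcal P_{n-2}$ would have the sign of $\rho_j$ on $I_j$
whenever $\rho_j\ne0$. This gives the first assertion.

Integrating (\ref{quad}) over a period gives (\ref{per}). Conversely, assume
(\ref{per}) and stop the motion when $\mu_1$ has made $m_1$ oscillations. Subtract
(\ref{per}) from the integrated equations (\ref{quad}). The excess or deficit of $\mu_j$
over $m_j$ oscillations defines measures $\rho_j$ as above, with $\rho_1=0$. So they all
vanish, and every $(\mu_j,w_j)$ has returned. These data determine the position and
velocity up to reflections in the coordinate hyperplanes, so the trajectory closes after
one or two such periods.
\eop

We call $\nu$ the {\it frequency vector} and the $m_j$ {\it winding numbers}. The vector
$\nu$ depends real analytically on the billiard.

\section{Periodic Billiard Orbits with Algebraic Arcs}
The curve $\Gamma$ is a {\it tangential cover} if $L=\Lie E$ for an elliptic curve
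$E\subset J$. We then put $A=J/E$. This variety is isogenous to the Prym variety of
\cite{AF}, and $\omega_0,\dots,\omega_{n-2}$ form a basis of its holomorphic
differentials. For $P\in\Gamma$ we denote by $\bar P\in A$ the image of the class of
$P-\iota P$. The left side of (\ref{per}) is a logarithm of $\sum_{j\in W}m_j\bar P_j$.

Complex conjugation preserves $E$, fixes the ${\mathfrak a}_j$ and reverses the
${\mathfrak b}_j$. Hence $H_1(E,\mathbb Q)$ is spanned by an integer combination
$\alpha$ of the ${\mathfrak a}_j$ and an integer combination $\beta$ of the
${\mathfrak b}_j$, and
\begin{equation}\label{double}
\oint_\alpha\omega_l=\oint_\beta\omega_l=0,\qquad l=0,\dots,n-2 .
\end{equation}
Conversely, two such nonzero cycles span a lattice in $L$, so $\Gamma$ is tangential.
This is the double periodicity condition of \cite{Ab}.

\begin{proposition}\label{nec}
\begin{description}
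\item{1).} The arcs of a trajectory lie on algebraic curves if and only if $\Gamma$ is
a tangential cover.
\item{2).} If a billiard is periodic and all the $a_i,c_j,d_j$ are algebraic numbers,
then $\Gamma$ is a tangential cover.
\end{description}
\end{proposition}

\noindent{\it Proof.}
1) (Compare \cite{Fe}.) The position on $Q$ and the class of $\sum(\mu_j,w_j)-n\infty$
in $J$ are algebraic functions of each other. The class moves along a translate of
$\exp L$. The Zariski closure of $\exp L$ is an Abelian subvariety, and it is a curve
exactly when $\Gamma$ is tangential.

2). Let $u=\sum m_j\int_{{\mathfrak c}_j}(\omega_0,\dots,\omega_{n-1})^T$. By
(\ref{quad}), $u$ lies in $L$ and its last coordinate is the period, so $u\ne0$. The
line $L$ is defined over $\Qb$, and $\exp u=\sum_{j\in W}m_j[P_j-\iota P_j]$ is an
algebraic point. W\"ustholz's analytic subgroup theorem \cite{Wu} then gives an
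algebraic subgroup $E$ with $u\in\Lie E\subset L$. Hence $\Lie E=L$.
\eop

\paragraph{A Cayley-type condition.}
Let $\pi:\Gamma\to E$ be the cover dual to the inclusion $E\subset J$, with
$\pi(\infty)=0$, and let $N$ be its degree. For $P\in\Gamma$ form the divisor
$$
N\,P+\pi^*\big(\pi(\iota P)\big).
$$
Delete from it all Weierstrass points and all pairs $P'+\iota P'$. Call the result
$\mathcal D=\sum n_iQ_i$ and let $e=\deg\mathcal D$. For an integer $r\ge1$ put $M=re$ and
$$
U(z)=\prod_i\big(z-z(Q_i)\big)^{2rn_i},\qquad
S_l=\sum_i\mathop{\rm Res}_{Q_i}\frac{z^l\,w\,dz}{U(z)} .
$$
The $S_l$ are computed from the Taylor coefficients of $\sqrt R$ at the points $Q_i$.

\begin{proposition}\label{cayley}
Let $\Gamma$ be a tangential cover of any genus $n\ge2$ and any degree.
\begin{description}
\item{1).} A billiard with one wall, given by the point $P$, is periodic if and only if
$\bar P$ has finite order in $A$.
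\item{2).} The point $\bar P$ has finite order if and only if $e=0$ or, for some $r$
with $M>n$,
\begin{equation}\label{rank}
{\rm rank}\,\big(S_{i+j}\big)_{0\le i\le M-2,\ 0\le j\le M-n-1}<M-n .
\end{equation}
\end{description}
\end{proposition}

\noindent{\it Proof.}
1). Let $W=\{j\}$. Relation (\ref{per}) gives $m_j\bar P=0$. Conversely, if $\bar P$
has finite order, then ${\bf I}_j$ is a rational combination of periods. The
${\mathfrak b}$-periods are imaginary, so only ${\mathfrak a}$-periods are needed. By
Lemma \ref{freq} without walls, every ${\mathfrak a}_i$ occurs in $\alpha$, so we can
use (\ref{double}) to eliminate ${\mathfrak a}_j$. This leaves a rational relation
between ${\bf I}_1,\dots,{\bf I}_n$, and $\nu$ is rational.

2). Let $y=[P-\infty]$, so that $2y=[P-\iota P]$. The norm endomorphism $\pi^*\pi_*$
takes values in $E$ and acts on $E$ as multiplication by $N$. Hence $\bar P$ has finite
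order if and only if $y'=Ny-\pi^*\pi_*y$ has. We have $\pi\iota=-\pi$, and
$2\pi^*(0)\sim2N\infty$ because $\pi^*(0)$ is $\iota$-invariant. Therefore
$2y'=[2\mathcal D-2e\,\infty]$.

Suppose $e>0$. Then $2ry'=0$ if and only if a nonzero function $p(z)+q(z)w$ with
$\deg p\le M$ and $\deg q\le M-n-1$ vanishes on $2r\mathcal D$. Here $q\ne0$, since
$\deg U=2M$. Given $q=\sum q_jz^j$, exactly one $p$ of degree less than $2M$ gives this
vanishing. It has degree at most $M$ if and only if the sum of the finite residues of
$z^ip\,dz/U$ is zero for $0\le i\le M-2$. That sum equals $-\sum_jS_{i+j}q_j$, which
proves (\ref{rank}).
\eop

\paragraph{Remark 3.1.}
Item 2) answers the question posed at the end of \cite{AF}. For $n\ge3$, Raynaud's
theorem \cite{Ra} shows that a fixed curve $\Gamma$ admits only finitely many such
walls. To find them in abundance one has to deform $\Gamma$.

\section{Families of Tangential Covers}
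Fix the cycles $\alpha,\beta$ and regard (\ref{double}) as $2n-2$ equations for
$z_1,\dots,z_{2n-1}$. A connected component $\mathcal T$ of the set of real ordered
solutions will be called a {\it real family of tangential covers}. The computation below
is of the kind familiar from isoperiodic deformations \cite{Ab,AG}. The point we need is
item 2) of Proposition \ref{KS}.

For differentials of the second kind let
$\langle\eta,\theta\rangle=\sum{\rm Res}\,(\int\eta)\,\theta$ be the cup product. Every
class in $H^1(\Gamma,\C)$ is represented by a unique differential $p(z)\,dz/w$ with
$p\in\mathcal P_{2n-1}$. The residue at $\infty$ shows that
$\langle\omega_i,\omega_l\rangle$ vanishes for $i+l<2n-1$ and is nonzero for $i+l=2n-1$.

Define $p_\alpha$ by $\oint_\alpha\eta=\langle\eta,p_\alpha\,dz/w\rangle$ for all
$\eta$, and define $p_\beta$ likewise. By (\ref{double}) both have degree at most $n$.
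Since $\alpha$ has zero intersection with every ${\mathfrak a}_j$, the integral of
$p_\alpha\,dz/w$ over each gap vanishes. A nonzero real polynomial in $\mathcal P_n$
with this property has a root inside each gap and so has degree exactly $n$. Such
polynomials therefore span a line. Thus $p_\alpha$ has $n$ simple roots
$\gamma_1,\dots,\gamma_n$, one inside each gap. In the same way $p_\beta$ has one root
inside each finite band. In particular $p_\alpha$ and $p_\beta$ are coprime.

Let $\partial$ denote differentiation at fixed $z$ along a tangent vector
$(\dot z_1,\dots,\dot z_{2n-1})$, and put
$$
\Lambda(F)=\sum_{i=1}^{2n-1}\dot z_i\,\frac{F(z_i)}{R'(z_i)} .
$$
The map $\dot z\mapsto\Lambda$ identifies the tangent space with the dual of
$\mathcal P_{2n-2}$. We claim that
\begin{equation}\label{var}
\Big\langle\partial\Big(\frac{f\,dz}w\Big),\frac{p\,dz}w\Big\rangle=-2\Lambda(fp),
\qquad f\in\mathcal P_{n-2},\quad p\in\mathcal P_n .
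\end{equation}
Indeed, $\partial(f\,dz/w)=\sum\dot z_if\,dz/(2(z-z_i)w)$. There is no residue at
$\infty$, by degree. In the coordinate $y=\sqrt{z-z_i}$ the leading terms of the two
differentials are $\dot z_if(z_i)R'(z_i)^{-1/2}y^{-2}dy$ and
$2p(z_i)R'(z_i)^{-1/2}dy$, and (\ref{var}) follows.

\begin{proposition}\label{KS}
\begin{description}
\item{1).} A real family $\mathcal T$ is a smooth analytic arc of an irreducible
algebraic curve $T$ defined over $\Qb$, over which the varieties $A$ form an Abelian
scheme $\mathcal A$.
\item{2).} Let $\partial$ be a nonzero tangent vector to $\mathcal T$ and
$0\ne f\in\mathcal P_{n-2}$. Then $\partial(f\,dz/w)$ is not cohomologous to a
holomorphic differential.
\item{3).} The scheme $\mathcal A$ has no constant part, even after a finite base change.
\end{description}
\end{proposition}

\noindent{\it Proof.}
By (\ref{var}), the linearization of (\ref{double}) says that $\Lambda$ vanishes on
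$p_\alpha\mathcal P_{n-2}+p_\beta\mathcal P_{n-2}$. By coprimality this space has
dimension $2n-2$. So the equations have maximal rank and define a smooth curve. The
curves whose Jacobian contains an elliptic curve of given degree tangent to $L$ are
parametrized by a scheme of finite type over $\mathbb Q$, whose local equations are
(\ref{double}). This proves 1).

Up to a nonzero factor, the tangent vector to $\mathcal T$ is
$$
\Lambda(F)=\sum_{j=1}^n\frac{F(\gamma_j)}{p_\alpha'(\gamma_j)\,p_\beta(\gamma_j)} .
$$
Indeed, this functional is nonzero on $\mathcal P_{2n-2}$ and kills the multiples of
$p_\alpha$. It kills $fp_\beta$ because $\sum f(\gamma_j)/p_\alpha'(\gamma_j)=0$ for
$\deg f\le n-2$.

If $\partial(f\,dz/w)$ were cohomologous to a holomorphic differential, (\ref{var})
would give $\Lambda(fp)=0$ for all $p\in\mathcal P_{n-1}$. Then $f$ would vanish at all
the $n$ points $\gamma_j$, so $f=0$. This proves 2).

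A constant part would give a nonzero differential $f\,dz/w$ with locally constant
periods, where $f\in\mathcal P_{n-2}$ may depend on the point of $T$. Differentiating it
contradicts 2).
\eop

\section{Density of Periodic Billiards}
Fix a real family $\mathcal T$, a choice of the caustics among the $b_i$, the set $W$
and the sides of the walls. Let $\mathcal F$ be the manifold of the resulting billiards.
Its coordinates are a parameter $t$ on $\mathcal T$ and the $\delta_j$, $j\in W$.

\begin{theorem}\label{main}
Let $n\ge2$ and $1\le k\le n$, and let $\mathcal T$ be any real family of tangential
covers of genus $n$.
\begin{description}
\item{1).} If $k\ge n-2$, the periodic billiards with algebraic parameters are dense in
$\mathcal F$. Consequently, the periodic billiards with algebraic parameters and
algebraic arcs are dense in the space of all billiards with $k$ walls on
$n$-dimensional ellipsoids.
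\item{2).} If $k\le n-3$, the periodic billiards are nowhere dense in $\mathcal F$.
\end{description}
\end{theorem}

We first note that, for all $k$,
\begin{equation}\label{alg}
\mbox{\it every periodic billiard in $\mathcal F$ is a limit of periodic ones with
algebraic parameters.}
\end{equation}
Near a solution, (\ref{per}) is equivalent to $\sum_{j\in W}m_j\bar P_j=0$, because the
period lattice is discrete. This is an algebraic condition over $\Qb$. By the
Tarski--Seidenberg principle, algebraic points are dense among its real solutions.
\medskip

\noindent{\it Proof of item 1) of Theorem} \ref{main}.
We show that $\nu$ is a submersion on a dense open subset of $\mathcal F$. The preimage
of the rational points is then dense, and (\ref{alg}) applies. The last assertion of
item 1) follows because real tangential covers are dense \cite{Ab}.

Differentiating $\sum\nu_j{\bf I}_j=0$ gives
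$\sum{\bf I}_j\,d\nu_j=-\sum\nu_j\,d{\bf I}_j$. By Lemma \ref{freq}, $d\nu$ has the same
rank as $\sum\nu_j\,d{\bf I}_j$. The derivative of ${\bf I}_j$ in $\delta_j$ is a
nonzero multiple of ${\bf v}(\delta_j)$. If $k\ge n-1$, these vectors span $\R^{n-1}$
and we are done.

Let $k=n-2$, so that $n\ge3$. Put $\Phi(z)=\prod_{j\in W}(z-\delta_j)\in\mathcal P_{n-2}$.
The vectors ${\bf v}(\delta_j)$ span the hyperplane annihilated by the coefficient
vector of $\Phi$. So $\nu$ is a submersion where
$\sum\nu_j\int_{{\mathfrak c}_j}\partial(\Phi\,dz/w)\ne0$. Here $\partial$ is the
derivative in $t$ at fixed $z$ and $\delta$, and the paths are deformed off the branch
points. Since $\nu$ spans the relations between the ${\bf I}_j$, this is equivalent to
$$
\Delta=\det\big(\Pi({\mathfrak c}_1),\dots,\Pi({\mathfrak c}_n)\big)\ne0,\qquad
\Pi({\mathfrak c})=\int_{\mathfrak c}
\Big(\omega_0,\dots,\omega_{n-2},\partial\frac{\Phi\,dz}{w}\Big)^T .
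$$
As $\Delta$ is analytic, it suffices to show that, for fixed $t$, it does not vanish
identically in $\delta$.

Suppose that it does. We use monodromy, as in the study of Betti maps \cite{ACZ}.
Continue the identity $\Delta=0$ analytically, moving each $P_j$ along a closed loop
$\sigma_j$ on $\Gamma$. The polynomial $\Phi$ returns to itself, and the $j$-th column
gains $2\Pi(\sigma_j)$. Taking differences in each of these $n-2$ columns, we obtain
\begin{equation}\label{mono}
\det\big(\Pi(\sigma_j)_{j\in W},\ \Pi({\mathfrak a}_{i}),\ \Pi({\mathfrak a}_{i'})\big)=0
\end{equation}
for arbitrary cycles $\sigma_j$, where $i,i'$ are the two indices outside $W$.

The last two columns are independent by Lemma \ref{freq}, since $n-1\ge2$. By item 2)
of Proposition \ref{KS}, the $n$ differentials in $\Pi$ are independent in cohomology.
So the vectors $\Pi(\sigma)$ span $\C^n$, and the $\sigma_j$ can be chosen to violate
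(\ref{mono}).
\eop

\section{Periodic Billiards with Few Walls}
We now prove item 2) of Theorem \ref{main}. Put $g=n-1=\dim A$, so that $k\le g-2$, and
number the walls $1,\dots,k$.

Let $X\to T$ be the $k$-fold fibre power of the family of curves $\Gamma$. It is
irreducible of dimension $k+1$, and every nonempty open subset of $\mathcal F$ is
Zariski dense in it. For $x=(t,P_1,\dots,P_k)\in X$ and $m\in\Z^k$ put
$$
\phi_m(x)=m_1\bar P_1+\dots+m_k\bar P_k\in A_t .
$$
A periodic billiard satisfies $\phi_m(x)=0$, where $m$ consists of the winding numbers
at the walls. Finite base changes and isogenies do not affect the argument, so we may
assume that $\mathcal A$ is principally polarized and has a level structure. We fix a
number field $K$ of definition.

For $k=1$ the result also follows from the relative Manin--Mumford theorem of Gao and
Habegger \cite{GH2}. For $k\ge2$ the vector $m$ is not fixed, and the problem is of
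Zilber--Pink type. The recent theorem of Barroero, Capuano, Ge and Tropeano \cite{BCGT}
does not apply, because $X$ is covered by curves on which only one $P_j$ moves, and these
lie in their degeneracy locus. We follow the same Pila--Zannier strategy (see also
\cite{HP}). Two features of billiards replace nondegeneracy: the winding numbers are
positive, and their ratios vary continuously.

\paragraph{Results used.}
We write $\hat h$ for the fibrewise N\'eron--Tate height. The statements below are given
for $\mathcal A$, which has no constant part by Proposition \ref{KS}.
\begin{description}
\item{(H)} \cite[Prop.~1.3, Thm.~1.4]{GH1}. Let $X'\subset\mathcal A$ be an irreducible
subvariety dominating $T$, whose geometric generic fibre is not a union of torsion
cosets. On a dense Zariski open subset of $X'$, the height of the base point is
$O(1+\hat h)$. By the Silverman--Tate estimate \cite{Si}, the same bound then holds for
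any Weil height on $X'$.
\item{(M)} \cite{Ma}, with the bounds for torsion and small points of \cite{GR}. Let $t$
and $y_1,\dots,y_k\in A_t$ have bounded height and be defined over an extension of $K$
of degree $D$. Then the lattice of integer relations between the $y_j$ is generated by
vectors of norm at most $CD^\kappa$, with $C,\kappa$ independent of the points.
\item{(A)} (Ax--Schanuel \cite{Ax,Ga}.) Let $y(s)$ be a nonconstant holomorphic germ in
the fibre power $\mathcal A^k$, with period matrix $\tau(s)$ and logarithm $\ell(s)$. If
the germ lies in one fibre, let $B$ be the smallest Abelian subvariety with a translate
containing it. Otherwise let $B$ be a fibre of the smallest Abelian subscheme with a
torsion translate containing it, after a finite base change. Then $(\ell,y)$ has
transcendence degree at least $\dim B+1$ over $\C(\tau)$.
\item{(P)} \cite[Thm.~3.6]{Pi}. Let $V$ be definable in the o-minimal structure
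$\R_{\rm an}$ and let $\epsilon>0$. There are finitely many definable families of
blocks contained in $V$ such that the rational points of $V$ of height at most $H$ lie
in $O(H^\epsilon)$ of these blocks. A block is a connected definable open subset of a
smooth semialgebraic set.
\end{description}

We also use an elementary fact. At a point of $\Gamma_t^k$ with distinct finite
coordinates $\delta_j=z(P_j)$, and for real $m_j\ne0$, the map
$(\ell_j)\mapsto\sum m_j\ell_j$ sends the tangent space of $\Gamma_t^k$ isomorphically
onto
\begin{equation}\label{secant}
{\rm span}\big({\bf v}(\delta_1),\dots,{\bf v}(\delta_k)\big)\subset\C^g=\Lie A_t .
\end{equation}
The curve ${\bf v}$ spans $\C^g$. Hence, for general $\delta_j$, the space
(\ref{secant}) meets a given subspace of dimension $r$ in dimension $\max(0,r+k-g)$.

\paragraph{Bounded height.}
The next lemma uses a perturbation argument due to Habegger \cite{Ha}, which Ge
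\cite{Ge} extended to families.

\begin{lemma}\label{height}
Let $m^0\in\Z_{>0}^k$. There are $\eta>0$ and a dense affine open set $X^\circ\subset X$
such that the following points have bounded height: those $x\in X^\circ(\Qb)$ with
$\phi_m(x)=0$ for some $m\in\Z^k$ satisfying $|m/\lambda-m^0|\le\eta$ for some real
$\lambda>0$.
\end{lemma}

\noindent{\it Proof.}
By (\ref{secant}), $\phi_{m^0}$ is generically finite. The geometric generic fibre of
its image is irreducible of dimension $k<g$, contains $0$ and generates $A$. So it is
not a torsion coset, and (H) applies.

Let $h$ be a Weil height on $X$. A generically finite map preserves heights up to linear
bounds on a dense open set. Therefore, on a suitable $X^\circ$,
$$
h(x)\le C_1\big(1+\hat h(\phi_{m^0}(x))\big),\qquad
\hat h(\bar P_j)\le C_2\big(1+h(x)\big).
$$
If $\phi_m(x)=0$, then $\phi_{m^0}(x)=\sum(m^0_j-m_j/\lambda)\bar P_j$ in
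$A_t(\Qb)\otimes\R$. Hence $\hat h(\phi_{m^0}(x))\le k^2\eta^2C_2(1+h(x))$. It remains
to choose $\eta$ with $C_1C_2k^2\eta^2\le1/2$.
\eop

\paragraph{Counting.}
Let $\mathbb B\subset X(\C)$ be a closed coordinate ball. Near it, choose real analytic
coordinates $\xi_j(x)\in\R^{2g}$ of a logarithm of $\bar P_j$ in a basis of periods.
The set
$$
Z=\Big\{(m,e,x)\in\R_{>0}^k\times\R^{2g}\times\mathbb B\ :\ \sum m_j\xi_j(x)=e\Big\}
$$
is definable in $\R_{\rm an}$.

\begin{lemma}\label{arcs}
Let $(m(s),e(s),x(s))$ be a real analytic arc in $Z$, with $(m,e)$ semialgebraic and $x$
nonconstant. Then $x(s)$ lies in a proper closed subvariety of $X$ defined over $\Qb$.
\end{lemma}

\noindent{\it Proof.}
Otherwise each of these countably many subvarieties meets the arc for countably many
$s$. So some point $x^*=x(s^*)$ is generic over $\Qb$. Extend the arc holomorphically
near $s^*$ and let $Y\subset X$ be the Zariski closure of $x(s)$. Let $B$ be attached by
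(A) to $y=(\bar P_1,\dots,\bar P_k)$.

The logarithms satisfy $\sum m_j\ell_j=({\bf 1},\tau)\,e$, and the field $\C(m,e)$ has
transcendence degree at most 1.

Suppose first that $Y$ dominates $T$. The torsion coset in (A) is defined over $\Qb$ and
contains the image of $x^*$, hence the image of all of $X$. Since $\Gamma$ generates
$A$, we get $B=A^k$. The $g$ linear equations for $\ell$ show that $(\ell,y)$ has
transcendence degree at most $\dim Y+1+(kg-g)$ over $\C(\tau)$. By (A) we obtain
$g\le\dim Y\le k+1$, which is false.

Now suppose that $Y$ lies in a fibre $\Gamma_t^k$. Let $r$ be the dimension of the image
of $\Lie B$ under $(\ell_j)\mapsto\sum m_j(s^*)\ell_j$. The vector $\ell(s)$ stays in a
translate of $\Lie B$ and satisfies there at least $r$ independent linear equations over
$\C(m,e)$. So the transcendence degree is at most $\dim Y+1+\dim B-r$, and (A) gives
$$
r\le\dim Y .
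$$

On the other hand, $\Lie B$ meets the tangent space of $\Gamma_t^k$ at $x^*$ in
dimension at least $\dim Y\ge1$. The variety $B$ is defined over
$\overline{\mathbb Q(t)}$, and $x^*$ is a generic point of $\Gamma_t^k$ over this field.
The same bound therefore holds at every general point of $\Gamma_t^k$.

Since all $m_j(s^*)$ are nonzero, the $r$-dimensional image of $\Lie B$ meets a general
space (\ref{secant}) in dimension at least $\dim Y$. Hence $r+k-g\ge\dim Y$. So
$r\ge\dim Y+2$, a contradiction.
\eop

\begin{lemma}\label{count}
For each $\epsilon>0$ there is a proper closed subvariety $X_1\subset X$ over $\Qb$ with
the following property. Only $O(H^\epsilon)$ points $x\in\mathbb B\setminus X_1$ occur
in triples $(m,e,x)\in Z$ with $m,e$ integral and of norm at most $H$.
\end{lemma}

\noindent{\it Proof.}
Let $\Sigma_0$ be the set of points $x$ that are not isolated in some fibre of the
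projection $Z\to\{(m,e)\}$. By cell decomposition, the triples that are isolated in
their fibres form finitely many graphs of continuous definable maps
$f:V\to\mathbb B$. Apply (P) to each $V$. Let $\Sigma_1$ be the union of the images
under $f$ of all those blocks, in the resulting families, on which $f$ is not constant.
The set $\Sigma=\Sigma_0\cup\Sigma_1$ is definable, and the asserted bound holds outside
$\Sigma$.

Every point of $\Sigma$ is an endpoint of an arc as in Lemma \ref{arcs}. For $\Sigma_0$
this follows from curve selection, with $(m,e)$ constant. For $\Sigma_1$, join a given
point of the block by a semialgebraic path to a point where $f$ takes another value.
Start the arc at the last moment at which $f$ has its initial value, and shorten it to
make it analytic away from that endpoint.

Thus $\Sigma$ lies in a countable union of proper closed subvarieties over $\Qb$. It is
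also a finite union of connected analytic cells. By Baire's theorem and analytic
continuation, each cell lies in one of these subvarieties.
\eop

\noindent{\it Proof of item 2) of Theorem} \ref{main}.
Suppose that the periodic billiards are dense in a nonempty open subset of $\mathcal F$.
Choose one of them, with winding numbers $m^0$ at the walls, and apply Lemma
\ref{height}. Since $\nu$ is continuous, all nearby periodic billiards have winding
numbers in the cone of that lemma. By (\ref{alg}) we obtain a Zariski dense set
$\mathcal S\subset X^\circ(\Qb)$ of points of bounded height. Each of them satisfies
$\phi_m(x)=0$ for some $m$ whose direction lies in a fixed compact part of the open
positive orthant.

Let $x\in\mathcal S$ and $D=[K(x):K]$. By (M), every point of the real span of the
relation lattice is within $kCD^\kappa$ of a relation. Take a point of the ray through
$m$ of norm $C'D^\kappa$, with $C'$ large, and a relation close to it. In this way we
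may replace $m$ by a relation with positive entries and norm $O(D^\kappa)$.

Embed $X^\circ$ as a closed subvariety of an affine space. The height bound controls the
mean of $\log^+|x^\sigma|$ over the conjugates of $x$ over $K$. So at least half of the
conjugates lie in a fixed compact set, which we cover by finitely many balls
$\mathbb B$. One of the balls contains at least $cD$ conjugates, where $c>0$ is
independent of $x$. Each of them satisfies $\phi_m(x^\sigma)=0$, and so gives a triple
$(m,e,x^\sigma)\in Z$ with $e$ integral and $|e|=O(D^\kappa)$.

Apply Lemma \ref{count} to all the balls with $\epsilon=1/(2\kappa)$. Let $X_2$ be the
union of the resulting subvarieties and their conjugates over $K$. For
$x\in\mathcal S\setminus X_2$ we get $cD=O(D^{1/2})$, so $D$ is bounded. By Northcott's
theorem $\mathcal S\setminus X_2$ is finite. This contradicts the Zariski density of
$\mathcal S$.
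\eop

\section{Periodic Billiard Trajectories on a 3-dimensional Quadric}
The cover of degree 3 in \cite{AF} belongs to the two-gap Lam\'e potential. Its analogue
for $n=3$ is the spectral curve of $12\varkappa\,{\rm sn}^2x$, where $\varkappa\in(0,1)$
is the squared modulus. It is a tangential cover of degree 6. Its band edges are
classical \cite{In}:
\begin{gather*}
E_{0,4}=2+5\varkappa\mp2\sqrt{1-\varkappa+4\varkappa^2},\qquad
E_{1,5}=5+2\varkappa\mp2\sqrt{4-\varkappa+\varkappa^2},\\
E_{2,6}=5+5\varkappa\mp2\sqrt{4-7\varkappa+4\varkappa^2},\qquad E_3=4+4\varkappa .
\end{gather*}
The open gaps are the first three. So the geodesics on the ellipsoids given by
$z_i=(E_i-E_0)/(E_6-E_0)$ have winding numbers $(1,2,3)$. We put one wall in the first
gap and take $I_1=[\delta,z_2]$.

\begin{theorem}\label{three}
Let $m_1,m_2,m_3$ be positive integers with
\begin{equation}\label{ineq}
m_2<m_3<\tfrac32\,m_2,\qquad m_1>2m_2-m_3 .
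\end{equation}
There are algebraic numbers $\varkappa$ and $\delta$ for which this billiard is periodic
with winding numbers $(m_1,m_2,m_3)$. Its trajectories consist of arcs of algebraic
curves. In particular this holds for $(3,3,4)$, with three impacts in each period of the
ellipsoidal coordinates.
\end{theorem}

\noindent{\it Proof.}
We express (\ref{per}) through harmonic measures, a device used for billiards inside
ellipsoids in \cite{DR2}. For $i=1,2,3$ let $h_i$ be the harmonic measure of $B_i$ in
the complement of $B_1\cup\dots\cup B_4$. On the gaps we have
$dh_i=f_i\,dz/w$, where $w$ has sign $(-1)^{3-j}$ on $G_j$ and $f_1,f_2,f_3$ form a
basis of $\mathcal P_2$.

Relation (\ref{per}) says that the functional
$\psi(f)=\sum m_j\int_{I_j}f\,dz/w$ annihilates $\mathcal P_1$. Such functionals on
$\mathcal P_2$ form a line. Without the wall, the winding numbers $(1,2,3)$ give one of
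them, and it takes the value $-1$ on each $f_i$. So (\ref{per}) is equivalent to
$\psi(f_1)=\psi(f_2)=\psi(f_3)$.

Writing $h_i=h_i(\delta)$, we have
$$
\psi(f_1)=-m_1h_1,\qquad \psi(f_2)=m_1(1-h_2)-m_2,\qquad \psi(f_3)=-m_1h_3+m_2-m_3 .
$$
We must therefore solve
$$
F(\varkappa,\delta):=(h_1-h_3,\ h_2-h_3)=(u_0,v_0):=
\Big(\frac{m_3-m_2}{m_1},\ \frac{m_1+m_3-2m_2}{m_1}\Big).
$$
Conditions (\ref{ineq}) say that $(u_0,v_0)$ is inside the triangle with vertices
$(0,0)$, $(1,0)$, $(0,1)$. For each $\varkappa$, as $\delta$ runs through $G_1$, the
point $F$ describes a path from $(1,0)$ to $(0,1)$. We examine this path at the two ends
of the family, using the coordinate of the $E_i$.

As $\varkappa\to0$, the edges tend to $0,1,1,4,4,9,9$. The gap $G_1$ shrinks to a point
between two bands of length bounded below. By Beurling's estimate, $h_1+h_2\to1$ and
$h_3\to0$ uniformly on $G_1$. For small $\varkappa$ the path lies in the half-plane
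$u+v>u_0+v_0$, where it is homotopic to the hypotenuse.

As $\varkappa\to1$, the edges tend to $3,3,8,8,11,11,12$, and the finite bands shrink to
three distinct points. Comparison with the Green function of $\C\setminus B_4$ shows
that $h_i\to0$ uniformly away from the limit of $B_i$. So $h_3\to0$ and
$\min(h_1,h_2)\to0$ uniformly on $G_1$. For $\varkappa$ near 1 the path lies in the
simply connected region $\{u<u_0\}\cup\{v<v_0\}$, where it is homotopic to the union of
the two legs.

Neither region contains $(u_0,v_0)$. Hence the loop formed by the two paths has winding
number $\pm1$ around this point. So $F$ takes the value $(u_0,v_0)$, necessarily with
$\delta$ inside $G_1$. The argument for (\ref{alg}) gives a solution in algebraic
numbers, and Proposition \ref{nec} shows that the arcs are algebraic.
\eop

\section*{Conclusion}
For regular billiards with algebraic parameters, the tangential covers of \cite{AF} are
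the only source of periodicity. On each real family of covers, $n-2$ walls of different
types are necessary and sufficient for the periodic billiards to be dense. With one wall
they are dense for $n=2$ and $n=3$, and nowhere dense for $n\ge4$. In every dimension
they are then characterized by the rank condition (\ref{rank}).

Item 2) of Theorem \ref{main} concerns one family at a time, and its constants depend on
the family. We have not shown that, for $k\le n-3$, the union over all degrees $N$ is
nowhere dense in the full parameter space. Nor have we shown that a family with $n\ge4$
contains only finitely many periodic billiards with one wall. Both questions remain
open.

\end{document}
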